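\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Exact Minimax Rates for Transport-Growth Pairs\\ with General Costs and Arbitrary Source Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ponnoprat, Isobe and Imaizumi determined, up to a logarithm, the minimax rate for the transport-growth pair of unbalanced optimal transport with quadratic cost and smooth positive densities on a cube. We determine the exact rate for every smooth twisted cost and for the Hellinger-Kantorovich cost, with smoothness and curvature imposed on the potential alone. For $\alpha$-H\"older maps and a source measure bounded from below, the rate is $N^{-1}$, $N^{-1}\log N$ and $N^{-2\alpha/(2\alpha-2+d)}$ in dimensions $d=1$, $d=2$ and $d\ge3$. For an arbitrary source measure, it is
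$N^{-2\alpha/(2\alpha-2+d)}\vee N^{-(2\alpha+2)/(2\alpha+2+d)}$.
Thus all conditions on the densities can be dropped without loss if and only if $d\ge2\alpha+2$. One convex program attains both rates, and the lower bounds hold for the transport map and the growth map separately. The same proofs remove the logarithmic factors from the H\"utter-Rigollet bound for balanced transport.
\end{abstract}

\section{Introduction}

\subsection{Background}

Unbalanced optimal transport (UOT) compares two finite measures by moving mass and by changing its amount \cite{LMS,GGV}. Its Monge solution has two components, a transport map $T_0$ and a growth map $\lambda_0$. The statistical problem is to recover both from unpaired samples.

For balanced transport with quadratic cost, H\"utter and Rigollet \cite{HR} showed that an $\alpha$-smooth map can be estimated from $N$ observations at the rate $N^{-2\alpha/(2\alpha-2+d)}\vee N^{-1}$, up to a factor $\log^2N$. Plug-in estimators avoid this factor for $d\ge3$ when the densities are also smooth \cite{MBNW}. Ponnoprat, Isobe and Imaizumi \cite{PII} extended the plug-in theory to the pair $(T_0,\lambda_0)$. They proved the upper bound
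\begin{equation}\label{eq:R}
\mathfrak R_N:=\begin{cases}N^{-1},&d=1,\\ N^{-1}\log N,&d=2,\\ N^{-2\alpha/(2\alpha-2+d)},&d\ge3,\end{cases}
\end{equation}
and a lower bound that matches it for $d\ne2$.

Their theorem is restricted to the quadratic cost on $[0,1]^d$, and they leave other costs open, including the Hellinger-Kantorovich cost. Both densities must be bounded above and below, and their even reflections must be $(\alpha-1)$-H\"older. These conditions come from the method, which first estimates the measures in Wasserstein distance. A smooth map can, however, act on a rough or singular measure, which is much harder to estimate than the map itself. This paper identifies which conditions on the measures affect the minimax rate.

\subsection{Our contribution}

In addition to \eqref{eq:R}, the answer involves the rate
\begin{equation}\label{eq:S}
\mathfrak S_N:=N^{-2\alpha/(2\alpha-2+d)}\vee N^{-(2\alpha+2)/(2\alpha+2+d)},
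\end{equation}
which has the order of $\mathfrak R_N$ exactly when $d\ge2\alpha+2$. Our results are as follows; see also Table~\ref{tab}.
\begin{itemize}
\item \textbf{Exact rate without smooth densities:} If the source measure is bounded below on a Lipschitz domain, the minimax rate is $\mathfrak R_N$ in every dimension and for general costs. This model contains the minimax class of \cite{PII}, on which we also close the logarithmic gap. Errors in the total masses enter our bound quadratically, whereas they enter that of \cite{PII} linearly.
\item \textbf{Exact rate for arbitrary measures:} With no condition on the source measure, the minimax rate is $\mathfrak S_N$. There is no logarithmic factor, even at $d=2\alpha+2$.
\item \textbf{Proof techniques:} A penalized $c$-transform reduces the upper bounds to the study of one centered linear functional. The second term in \eqref{eq:S} is shown to be necessary by placing almost invariant measures on orbits of the perturbed transport map.
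\end{itemize}

\begin{table}[h]
\centering\footnotesize
\caption{Squared $L^2$ risk for $(\alpha+1)$-smooth potentials. The bound of \cite{VV} has an extra factor $\log N$ at $d=2\alpha+2$. Only the last three rows treat the growth map.}\label{tab}
\begin{tabular}{lllll}
\toprule
Reference&Setup&Measures&Upper bound&Lower bound\\
\midrule
\cite{HR}&balanced, quadratic&density bounds&$N^{-\frac{2\alpha}{2\alpha-2+d}}\log^2N\vee N^{-1}$&up to logarithms\\
\cite{VV}&UOT, quadratic&densities exist&$N^{-\frac{\alpha+1}{d}}\vee N^{-\frac{2\alpha+2}{2\alpha+2+d}}$&none\\
\cite{PII}&UOT, quadratic&smooth positive densities&$\mathfrak R_N$&matching if $d\neq2$\\
Theorem~\ref{thm:reg}&UOT, general cost&bounded below&$\mathfrak R_N$&matching\\
Theorem~\ref{thm:free}&UOT, general cost&arbitrary&$\mathfrak S_N$&matching\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations}

We fix $\alpha\ge1$ and set $s:=\alpha+1$ and $\I:=[0,1]^d$. The set $\Omega\subset\I$ is compact and nonempty. Any other cube reduces to $\I$ by a dilation, which only changes the cost. We use $|\cdot|$ for the Euclidean norm and for Lebesgue measure. For $t>0$ and $k=\lceil t\rceil-1$, the norm $\|f\|_{C^t}$ is the sum of the sup norms of the derivatives of order at most $k$ and the $(t-k)$-H\"older seminorms of those of order $k$, all taken on $\I$. For a measure $\sigma$, we write $\|f\|_\sigma:=\|f\|_{L^2(\sigma)}$ and $\|f\|_{1,\sigma}^2:=\|f\|_\sigma^2+\|\nabla f\|_\sigma^2$. Constants denoted by $C$ or implicit in $\lesssim$ depend only on the cost and the fixed parameters of the model.

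\section{Unbalanced optimal transport with a general cost}

We consider costs $c\in C^\infty(\R^d\times\R^d)$ that are \emph{twisted}: for each $x$, the map $y\mapsto\nabla_xc(x,y)$ is a diffeomorphism of $\R^d$. Its inverse $p\mapsto\mathsf y(x,p)$ is smooth in $(x,p)$. Every smooth strongly convex function of $x-y$ is such a cost. Appendix~\ref{app:hk} reduces the Hellinger-Kantorovich cost to this case.

\subsection{Transport formulations}

\paragraph{Kantorovich problem:} For finite measures $\mu$ on $\Omega$ and $\nu$ with compact support in $\R^d$, let
\begin{equation}\label{eq:uot}
\mathrm{UOT}(\mu,\nu):=\inf_{\gamma\ge0}\Big\{\int c\,d\gamma+\KL(\gamma_0\mid\mu)+\KL(\gamma_1\mid\nu)\Big\}.
\end{equation}
The infimum runs over plans with marginals $\gamma_0\ll\mu$ and $\gamma_1\ll\nu$, and $\KL(f\sigma\mid\sigma):=\int(f\log f-f+1)\,d\sigma$.

\paragraph{Monge form:} A potential $\varphi\in C^1(\I)$ generates the transport-growth pair
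\begin{equation}\label{eq:pair}
T_\varphi(x):=\mathsf y(x,\nabla\varphi(x)),\qquad
\lambda_\varphi(x):=\exp\big(-\varphi(x)+\tfrac12c(x,T_\varphi(x))\big).
\end{equation}
For $c=\frac12|x-y|^2$, these are $x-\nabla\varphi$ and $\exp(-\varphi+\frac14|\nabla\varphi|^2)$, as in \cite{PII}.

\begin{definition}
For $B,\kappa>0$, let $\Phi(B,\kappa)$ be the set of potentials with $\|\nabla\varphi\|_{C^\alpha}\le B$ such that, for all $x,x'\in\Omega$,
\begin{equation}\label{eq:curv}
D_\varphi(x,x'):=\big[c(x,T_\varphi(x'))-\varphi(x)\big]-\big[c(x',T_\varphi(x'))-\varphi(x')\big]\ge\kappa|x-x'|^2 .
\end{equation}
\end{definition}
Condition \eqref{eq:curv} is the strong $c$-concavity of \cite{GMT}. For the quadratic cost and convex $\Omega$, it says that $\frac12|x|^2-\varphi$ is $2\kappa$-strongly convex.

\begin{lemma}\label{lem:id}
Let $\varphi_0\in\Phi(B,\kappa)$, $(T_0,\lambda_0):=(T_{\varphi_0},\lambda_{\varphi_0})$ and $\nu=(T_0)_\#(\lambda_0^2\mu)$. Then $(\mathrm{id},T_0)_\#(e^{-\varphi_0}\mu)$ is the unique minimizer of \eqref{eq:uot}. In particular, $(\mu,\nu)$ determines $(T_0,\lambda_0)$ $\mu$-almost everywhere.
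\end{lemma}

\subsection{Statistical estimation problem}

Let $M_\mu,M_\nu>0$ be the total masses and $\bar\mu,\bar\nu$ the normalized measures. The data are independent samples $X_1,\dots,X_n\sim\bar\mu$ and $Y_1,\dots,Y_m\sim\bar\nu$, and $N:=n\wedge m\ge2$. The masses matter only through $r:=\sqrt{M_\nu/M_\mu}$, because the \emph{normalized potential} $\varphi_0+\log r$ generates the pair $(T_0,\lambda_0/r)$ of $(\bar\mu,\bar\nu)$. We are given an estimate $\hat r$ of $r$, which may depend on the samples. If the masses are known, $\hat r=r$.

\section{Estimator design}\label{sec:est}

\paragraph{(i) Prepare a sieve:} Let $J:=\lceil(\log_2N)/(2\alpha-2+d)\rceil$ and $L:=2^J$. Let $V_L$ be the space of real trigonometric polynomials with period $4$ and degree at most $L$ in each variable. With the constant $B_1$ of Lemma~\ref{lem:approx}, set
\[
\mathcal K:=\{\varphi\in V_L:\|\varphi\|_{C^s}\le B_1\}.
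\]

\paragraph{(ii) Penalize the $c$-transform:} Choose $\Lambda>0$ such that $x\mapsto\nabla_xc(x,y)-\nabla\varphi(x)$ is $\Lambda$-Lipschitz on $\I$ whenever $\|\nabla\varphi\|_{C^\alpha}\le B$ and $y\in T_\varphi(\I)$. This is possible because $\alpha\ge1$ and these points $y$ lie in a fixed compact set. With $\tau:=\kappa/(4\Lambda^2)$, define
\begin{equation}\label{eq:star}
\varphi^\star(y):=\min_{x\in\Omega}\big\{c(x,y)-\varphi(x)-\tau|\nabla_xc(x,y)-\nabla\varphi(x)|^2\big\}.
\end{equation}

\paragraph{(iii) Estimate maps:} Let $\hat\varphi$ be a measurable minimizer over $\mathcal K$ of
\[
\hat S(\varphi):=\frac1n\sum_{i=1}^ne^{-\varphi(X_i)}+\frac1m\sum_{j=1}^me^{-\varphi^\star(Y_j)},
\]
and set $\hat T:=T_{\hat\varphi}$ and $\hat\lambda:=\hat r\lambda_{\hat\varphi}$. Since $\varphi\mapsto\varphi^\star(y)$ is continuous and concave, this is a convex program on a compact finite-dimensional set. No curvature constraint is imposed on the candidates.

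\section{Minimax optimal rates}

\subsection{Basic assumptions}

\begin{assumption}\label{a:pot}
There is $\varphi_0\in\Phi(B,\kappa)$ such that $\nu=(T_{\varphi_0})_\#(\lambda_{\varphi_0}^2\mu)$.
\end{assumption}

\begin{assumption}\label{a:low}
The set $\Omega$ is the closure of a bounded Lipschitz domain $U$, and there is $\beta>0$ such that $\bar\mu(A)\ge\beta|A|$ for all Borel sets $A\subset\Omega$.
\end{assumption}

The class $\mathcal U_\alpha$ on which \cite{PII} state their minimax theorem satisfies both assumptions with $\Omega=\I$. Indeed, its definition includes a bound on $\|T_0\|_{C^\alpha}$, strong convexity of $\frac12|x|^2-\varphi_0$ and a lower bound on the source density. Its other conditions on the densities are not needed here.

\subsection{Source measures bounded from below}

\begin{theorem}[Error rate under a lower density bound]\label{thm:reg}
Under Assumptions~\ref{a:pot} and~\ref{a:low}, there is $C=C(c,d,\alpha,B,\kappa,\Omega,\beta)$ such that
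\[
\E\|\hat T-T_0\|_{\bar\mu}^2\le C\,\mathfrak R_N,\qquad
\E\|\hat\lambda-\lambda_0\|_{\bar\mu}^2\le C\big(r^2\mathfrak R_N+\E(\hat r-r)^2\big).
\]
\end{theorem}

For Lipschitz maps ($\alpha=1$), the rates are $N^{-1}$, $N^{-1}\log N$ and $N^{-2/d}$. They improve on the nearest-neighbor bound \cite[Theorem~3]{PII} by a power of $N$ for $d\le3$ and by logarithms for $d\ge4$.

\begin{remark}[Estimated masses]
Suppose that $r\in[1/R,R]$, and let $\hat r$ be $(\hat M_\nu/\hat M_\mu)^{1/2}$ clipped to this interval. Then $|\hat r-r|\le C_R\min\{1,\delta\}$, where $\delta:=|\hat M_\mu/M_\mu-1|+|\hat M_\nu/M_\nu-1|$. Our mass term is therefore at most a constant times $\E\min\{1,\delta^2\}$, while that of \cite[Theorem~4]{PII} is $\E\delta$. For mass estimates with error of order $N^{-1/2}$, ours never affects the rate. Theirs dominates $\mathfrak R_N$ whenever $d<2\alpha+2$.
\end{remark}

\subsection{Arbitrary source measures}

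In the next theorem, $\mu$ may be atomic or singular, and its support may be any unknown subset of $\Omega$. The estimator and its tuning are unchanged.

\begin{theorem}[Distribution-free error rate]\label{thm:free}
Under Assumption~\ref{a:pot} alone, there is $C=C(c,d,\alpha,B,\kappa)$ such that
\[
\E\|\hat T-T_0\|_{\bar\mu}^2\le C\,\mathfrak S_N,\qquad
\E\|\hat\lambda-\lambda_0\|_{\bar\mu}^2\le C\big(r^2\mathfrak S_N+\E(\hat r-r)^2\big).
\]
\end{theorem}

For the quadratic cost and $d<2\alpha+2$, this exponent already appears in the bounds of Vacher and Vialard \cite{VV} for the potentials. Theorem~\ref{thm:free} improves their rate by a logarithm at $d=2\alpha+2$, and by a power of $N$ when $d>2\alpha+2$ and $\alpha>1$.

\subsection{Proof outline for the upper bounds}

Take unit masses. The penalty in \eqref{eq:star} does not change the transform of $\varphi_0$ on the support of $\nu$. At $\varphi_0+u$, it forces a loss of at least $\tau|\nabla u|^2$ relative to the linear approximation. Hence the empirical objective $\hat S$ grows quadratically away from its tangent at $\varphi_0$. If $\varphi_L\in\mathcal K$ approximates $\varphi_0$ and $v:=\hat\varphi-\varphi_L$, this gives
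\[
\|v\|_{1,\mu}^2\le C|\ell(v)|+W,\qquad \E W\lesssim\mathfrak R_N,
\]
for a centered linear functional $\ell$ (Proposition~\ref{prop:red}). No empirical process indexed by transforms appears.

Under Assumption~\ref{a:low}, we bound $\ell$ by Fourier analysis. In general, we expand $v$ in piecewise polynomials on dyadic cubes $Q$. At $d=2\alpha+2$, a direct estimate gives $N^{-1/2}$ for each of about $\log N$ scales. We show that a scale can contribute only through $\|\nabla v\|_\mu$ or through a decrease of $\sum_Q\sqrt{\mu(Q)|Q|}$. These decreases sum to at most one, which removes the logarithm.

\subsection{Minimax lower bounds}

Let $\mathcal A$ be the class of pairs of probability measures satisfying Assumption~\ref{a:pot}, and let $\mathcal A_\beta$ be the subclass satisfying Assumption~\ref{a:low}. Other known masses only multiply the growth risk by $r^2$. For a class $\mathcal C$, write
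\[
\mathfrak M^T(\mathcal C):=\inf_{\tilde T}\sup_{\mathcal C}\E\|\tilde T-T_0\|_{\bar\mu}^2,\qquad
\mathfrak M^\lambda(\mathcal C):=\inf_{\tilde\lambda}\sup_{\mathcal C}\E\|\tilde\lambda-\lambda_0\|_{\bar\mu}^2,
\]
where the infima run over all estimators based on the samples and the masses.

\begin{theorem}[Exact minimax rates]\label{thm:low}
Suppose that $\Omega$ has nonempty interior and that $\Phi(B_*,\kappa_*)$ contains a $C^\infty$ function for some $B_*<B$ and $\kappa_*>\kappa$. Then, for all sufficiently large $N$,
\[
\mathfrak M^T(\mathcal A)\asymp\mathfrak M^\lambda(\mathcal A)\asymp\mathfrak S_N .
\]
If moreover $\Omega$ is the closure of a bounded Lipschitz domain and $0<\beta<1/|\Omega|$, then
\[
\mathfrak M^T(\mathcal A_\beta)\asymp\mathfrak M^\lambda(\mathcal A_\beta)\asymp\mathfrak R_N .
\]
\end{theorem}

The hypothesis only asks that the constraints leave room for a perturbation. For the quadratic cost, the zero potential verifies it for all $B>0$ and $\kappa<1/2$.

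\begin{corollary}\label{cor:pii}
Let $\alpha>1$ and $m=n$. On the class $\mathcal U_\alpha(M,B,R)$ of \cite{PII}, with their parameters $M,B,R,\beta_{\max}$ sufficiently large and $\kappa,\beta_{\min}$ sufficiently small, both minimax risks have order $\mathfrak R_n$. In particular, the factor $\log n$ in dimension two is necessary for both maps.
\end{corollary}

\section{Conclusion}

We found the minimax rate for a smooth transport-growth pair up to constants, for general costs, with and without a lower bound on the source measure. Smoothness of the densities does not affect the rate, and the lower bound matters exactly when $d<2\alpha+2$. Appendix~\ref{app:bal} gives the balanced counterparts. Two limitations are that the estimator requires $\alpha$, $B$ and $\kappa$, and that we have not studied its numerical implementation.

\begin{thebibliography}{99}\small
\bibitem[DNP]{DNP} V. Divol, J. Niles-Weed, A.-A. Pooladian. Optimal transport map estimation in general function spaces. arXiv:2212.03722.
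\bibitem[GGV]{GGV} T. Gallou\"et, R. Ghezzi, F.-X. Vialard. Regularity theory and geometry of unbalanced optimal transport. \emph{J. Funct. Anal.}, 2025.
\bibitem[GMT]{GMT} A. Gallou\"et, Q. M\'erigot, B. Thibert. Strong $c$-concavity and stability in optimal transport. Preprint, 2022.
\bibitem[HR]{HR} J.-C. H\"utter, P. Rigollet. Minimax estimation of smooth optimal transport maps. \emph{Ann. Statist.} 49, 2021.
\bibitem[LMS]{LMS} M. Liero, A. Mielke, G. Savar\'e. Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures. \emph{Invent. Math.} 211, 2018.
\bibitem[MBNW]{MBNW} T. Manole, S. Balakrishnan, J. Niles-Weed, L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52, 2024.
\bibitem[PII]{PII} D. Ponnoprat, N. Isobe, M. Imaizumi. Minimax optimal estimation of transport-growth pairs in unbalanced optimal transport. arXiv:2605.08705.
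\bibitem[PMK]{PMK} S. Park, K.-S. Moon, H. Kim. Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490.
\bibitem[Ry]{Ry} V. Rychkov. On restrictions and extensions of the Besov and Triebel-Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math. Soc.} 60, 1999.
\bibitem[St]{St} E. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton, 1970.
\bibitem[THG]{THG} A. Taylor, J. Hendrickx, F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.} 161, 2017.
\bibitem[Ts]{Ts} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[VV]{VV} A. Vacher, F.-X. Vialard. Stability and upper bounds for statistical estimation of unbalanced transport potentials. arXiv:2203.09143.
\bibitem[VW]{VW} A. van der Vaart, J. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
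\end{thebibliography}

\appendix

\section{Related work}

\paragraph{Map estimation in balanced transport.} Minimizing the semi-dual over a sieve is the method of \cite{HR}. It was extended in \cite{DNP} to general function classes and nonconvex candidates, under a Poincar\'e inequality for the source and up to logarithms. The logarithmic lower bound in dimension two was recently obtained by Park, Moon and Kim \cite{PMK} for distribution estimation and for conditional Brenier maps. Appendix~\ref{app:multi} uses the same multiscale principle. It adds general costs, growth, and the separation of growth maps.

\paragraph{Statistical theory for UOT.} Vacher and Vialard \cite{VV} observed that the unbalanced semi-dual controls a full $H^1$ norm, so that no Poincar\'e inequality is needed. We rely on the same feature. The estimation problem for the pair and the first lower bound for the growth map are due to \cite{PII}. We take from them the identity in Appendix~\ref{app:id}, the use of a base potential with nonzero displacement, and the rescaling of hypotheses to equal mass.

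\paragraph{Other ingredients.} The gradient term in \eqref{eq:star} is modeled on the inequality $f(x)-f(x')-\nabla f(x')\cdot(x-x')\ge|\nabla f(x)-\nabla f(x')|^2/(2\Lambda)$ for $\Lambda$-smooth convex functions; see \cite{THG}. The weights in Appendix~\ref{app:orbit} are the classical almost invariant vectors for the shift on $\ell^2(\mathbb Z)$.

\section{Additional constructions and remarks}

\subsection{Proof of Lemma~\ref{lem:id}}\label{app:id}

If $T_0(x)=T_0(x')$ with $x,x'\in\Omega$, then $D_{\varphi_0}(x,x')+D_{\varphi_0}(x',x)=0$, so $x=x'$. Hence
\[
\psi_0(T_0(x)):=c(x,T_0(x))-\varphi_0(x)
\]
defines a continuous function on $T_0(\Omega)$, and
\begin{equation}\label{eq:psi}
c(x,T_0(x'))-\varphi_0(x)-\psi_0(T_0(x'))=D_{\varphi_0}(x,x'),\qquad
e^{-\psi_0\circ T_0}\lambda_0^2=e^{-\varphi_0}.
\end{equation}
Every admissible plan is concentrated on $\Omega\times T_0(\Omega)$. Changing the reference measures in the divergences shows that its objective equals
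\[
\int\big(c(x,y)-\varphi_0(x)-\psi_0(y)\big)d\gamma+\KL(\gamma_0\mid e^{-\varphi_0}\mu)+\KL(\gamma_1\mid e^{-\psi_0}\nu)
\]
plus the constant $\int(1-e^{-\varphi_0})d\mu+\int(1-e^{-\psi_0})d\nu$. By \eqref{eq:curv} and \eqref{eq:psi}, the three terms are nonnegative, and they all vanish exactly for the stated plan. This plan determines $T_0$ and $\varphi_0$, and hence $\lambda_0$, $\mu$-almost everywhere. \qed

\subsection{Approximation of the normalized potential}

Fix an even function $\upsilon\in C_c^\infty(\R^d;[0,1])$ supported in the unit ball and equal to one near the origin. Let $P_L$ be the Fourier multiplier with symbol $\upsilon(\xi/L)$.

\begin{lemma}\label{lem:approx}
There is $B_1=B_1(c,d,\alpha,B)$ with the following property. Let $\varphi_0\in\Phi(B,\kappa)$ satisfy $\int\lambda_{\varphi_0}^2d\mu=1$ for some probability measure $\mu$ on $\Omega$, or $\varphi_0(0)=0$. Then $\|\varphi_0\|_{C^s}\le B_1$, and some $\varphi_L\in\mathcal K$ satisfies $\|\varphi_L-\varphi_0\|_{C^1}\lesssim L^{-\alpha}$.
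\end{lemma}

\begin{proof}
In the first case, $\lambda_{\varphi_0}$ takes the value one on $\I$, and $|\varphi_0|\le C$ at that point by \eqref{eq:pair}. In both cases, the gradient bound then gives $\|\varphi_0\|_{C^s}\le C$. Extend $\varphi_0$ by Whitney's theorem \cite[Chapter~VI]{St}, multiply by a cutoff, and periodize. This gives a $4$-periodic function $f$ that is bounded in $C^s(\R^d)$ and equals $\varphi_0$ on $\I$.

Put $\varphi_L:=P_Lf\in V_L$. The kernel of $P_L$ is the $L^1$-dilation of a Schwartz function with integral one and vanishing higher moments. Thus $P_L$ is bounded on $C^s(\R^d)$ uniformly in $L$. Taylor's formula, applied to $f$ and $\nabla f$, gives the error bound.
\end{proof}

\subsection{The Hellinger-Kantorovich cost}\label{app:hk}

Let $c_{\rm HK}(x,y):=k(|x-y|)$, where $k(t):=-\log\cos^2t$ for $t<\pi/2$ and $k(t):=\infty$ otherwise. Here we allow a cube of any diameter $D$. Since $k'(t)=2\tan t$ maps $[0,\pi/2)$ onto $[0,\infty)$, the definitions \eqref{eq:pair} and \eqref{eq:curv} make sense, and the proof of Lemma~\ref{lem:id} is unchanged. If $|\nabla\varphi|\le B$, then $|x-T_\varphi(x)|\le t_1:=\arctan(B/2)$.

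Choose $t_0\in(t_1,\pi/2)$ with $k(t_0)\ge k(t_1)+BD+\kappa D^2$. Let $\tilde k$ be a smooth function on $[0,\infty)$ with $\tilde k=k$ on $[0,t_0]$ and $\tilde k''\ge2$. Then $\tilde c(x,y):=\tilde k(|x-y|)$ is a smooth $2$-strongly convex function of $x-y$, so it is twisted. When $|\nabla\varphi|\le B$, both costs give the same pair \eqref{eq:pair}. If $|x-T_\varphi(x')|\le t_0$, they also give the same value $D_\varphi(x,x')$. Otherwise \eqref{eq:curv} holds for both, by the choice of $t_0$.

The two costs therefore define the same statistical model. Theorems~\ref{thm:reg}--\ref{thm:low} hold for $c_{\rm HK}$, with the estimator built from $\tilde c$. The zero potential verifies the hypothesis of Theorem~\ref{thm:low} for all $B>0$ and $\kappa<1$. On convex $\Omega$, the Hessian bound $\nabla^2\varphi\preceq2(1-\kappa)I$ is sufficient for \eqref{eq:curv}.

\section{Stability bound}

In this appendix and the next, Assumption~\ref{a:pot} holds and $M_\mu=M_\nu=1$. By Lemma~\ref{lem:approx}, the functions $\varphi_0$, $\psi_0$ and $\log\lambda_0$ are uniformly bounded. Write $Y_j=T_0(X_j')$, so that $X_j'\sim\mu':=\lambda_0^2\mu$. Let $\mu_n$ and $\mu_m'$ be the empirical measures of the $X_i$ and the $X_j'$. For a bounded Borel function $u$, define
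\[
\ell(u):=\int ue^{-\varphi_0}\,d\mu_n-\int ue^{-\psi_0\circ T_0}\,d\mu_m'.
\]
By \eqref{eq:psi}, the two terms have the same mean. Independence gives
\begin{equation}\label{eq:var}
\E\,\ell(u)^2\lesssim N^{-1}\|u\|_\mu^2 .
\end{equation}

\begin{lemma}[Expansion of the penalized transform]\label{lem:star}
Let $u$ be continuously differentiable on $\I$, and set $\eta:=\sup_\I|\nabla u|$. For $x'\in\Omega$ and $y=T_0(x')$,
\[
\tau|\nabla u(x')|^2\le\psi_0(y)-u(x')-(\varphi_0+u)^\star(y)\le\Big(2\tau+\frac1{2\kappa}\Big)\eta^2 .
\]
In particular, $\varphi_0^\star=\psi_0$ on $T_0(\Omega)$.
\end{lemma}

\begin{proof}
We have $\nabla_xc(x',y)=\nabla\varphi_0(x')$. Taking $x=x'$ in \eqref{eq:star} gives the first inequality. For any $x\in\Omega$, put $t:=|x-x'|$. Then $|\nabla_xc(x,y)-\nabla\varphi_0(x)|\le\Lambda t$. By \eqref{eq:curv} and \eqref{eq:psi}, the expression minimized in \eqref{eq:star} is at least
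\[
\psi_0(y)+\kappa t^2-u(x')-\eta t-2\tau\Lambda^2t^2-2\tau\eta^2 .
\]
The second inequality follows from $2\tau\Lambda^2=\kappa/2$ and $\kappa t^2/2-\eta t\ge-\eta^2/(2\kappa)$.
\end{proof}

\begin{lemma}[Comparison of norms]\label{lem:norm}
Let $\sigma$ be any probability measure on $\I$, and let $\sigma_n$ be the empirical measure of $n\ge2$ independent draws. There is a random variable $W\ge0$ with $\E W\le C(d,\alpha)\mathfrak R_n$ such that
\[
\|f\|_\sigma^2\le43\|f\|_{\sigma_n}^2+W\qquad\text{whenever }\|f\|_{C^\alpha}\le1.
\]
\end{lemma}

\begin{proof}
For $k\ge1$, the unit ball of $C^\alpha$ has a $2^{-k-2}$-net $\mathcal N_k$ in the sup norm with $\log\#\mathcal N_k\lesssim2^{kd/\alpha}$ \cite[Theorem~2.7.1]{VW}. For $g\in\mathcal N_k$, put $A_g:=\{|g|>3\cdot2^{-k-2}\}$, and let
\[
W_k:=\max_{g\in\mathcal N_k}\big(\sigma(A_g)-2\sigma_n(A_g)\big)_+ .
\]
Every Borel set $A$ satisfies $\E e^{-n\sigma_n(A)}=(1-(1-e^{-1})\sigma(A))^n\le e^{-n\sigma(A)/2}$. Hence $\E e^{nW_k/2}\le1+\#\mathcal N_k$, and Jensen's inequality gives $\E W_k\lesssim2^{kd/\alpha}/n$.

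If $g\in\mathcal N_k$ approximates $f$, then $\{|f|>2^{-k}\}\subset A_g\subset\{|f|>2^{-k-1}\}$. Thus
\[
\sigma(|f|>2^{-k})\le2\sigma_n(|f|>2^{-k-1})+W_k .
\]
Pointwise, $f^2\le4^{-K}+4\sum_{k=1}^K4^{-k}\mathbf 1\{|f|>2^{-k}\}$ and $\sum_k4^{-k}\mathbf 1\{|f|>2^{-k-1}\}\le\frac{16}3f^2$. The inequality therefore holds with $W:=4^{-K}+4\sum_{k\le K}4^{-k}W_k$. For $2^K\asymp n^{\alpha/d}$,
\[
\E W\lesssim n^{-2\alpha/d}+n^{-1}\sum_{k\le K}2^{k(d/\alpha-2)}.
\]
This has order $n^{-1}$, $n^{-1}\log n$ or $n^{-2\alpha/d}$ according as $d<2\alpha$, $d=2\alpha$ or $d>2\alpha$. Since $\alpha\ge1$, it is $O(\mathfrak R_n)$ in each case.
\end{proof}

\begin{proposition}[Reduction to a linear functional]\label{prop:red}
Let $v:=\hat\varphi-\varphi_L\in2\mathcal K$. There is a random variable $W\ge0$ with $\E W\lesssim\mathfrak R_N$ such that $\|v\|_{1,\mu}^2\le C|\ell(v)|+W$.
\end{proposition}

\begin{proof}
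Let $u=\varphi-\varphi_0$ with $\varphi\in\mathcal K$, so that $\|u\|_{C^1}\le C$. Denote the middle expression in Lemma~\ref{lem:star} by $\rho_u(x')$. Then
\[
\hat S(\varphi_0+u)-\hat S(\varphi_0)=\int e^{-\varphi_0}(e^{-u}-1)\,d\mu_n+\int e^{-\psi_0\circ T_0}(e^{u+\rho_u}-1)\,d\mu_m'.
\]
On bounded intervals, $e^t-1-t\asymp t^2$. Lemma~\ref{lem:star} thus gives
\[
C^{-1}\big(\|u\|_{\mu_n}^2+\|\nabla u\|_{\mu_m'}^2\big)\le\hat S(\varphi_0+u)-\hat S(\varphi_0)+\ell(u)\le C\|u\|_{C^1}^2 .
\]
Apply the left inequality to $\hat\varphi$ and the right one to $\varphi_L$. Since $\hat S(\hat\varphi)\le\hat S(\varphi_L)$ and $\|\varphi_L-\varphi_0\|_{C^1}\lesssim L^{-\alpha}$, we obtain
\[
\|v\|_{\mu_n}^2+\|\nabla v\|_{\mu_m'}^2\lesssim|\ell(v)|+L^{-2\alpha}.
\]
The function $v$ and its partial derivatives lie in a fixed ball of $C^\alpha$. Apply Lemma~\ref{lem:norm} to $\mu$ and to $\mu'$, and use $\mu\le C\mu'$ and $L^{-2\alpha}\lesssim\mathfrak R_N$.
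\end{proof}

\section{Proofs of Theorems~\ref{thm:reg} and~\ref{thm:free}}

It suffices to find random variables $Z,Z'\ge0$ such that, almost surely,
\begin{equation}\label{eq:goal}
|\ell(v)|\le Z\|v\|_{1,\mu}+Z'\qquad\text{for all }v\in4\mathcal K,
\end{equation}
and such that $\E Z^2+\E Z'$ is $O(\mathfrak R_N)$ for Theorem~\ref{thm:reg} and $O(\mathfrak S_N)$ for Theorem~\ref{thm:free}. Indeed, Proposition~\ref{prop:red} then gives
\[
\|\hat\varphi-\varphi_0\|_{1,\mu}^2\lesssim Z^2+Z'+W+L^{-2\alpha},
\]
and $\mathfrak R_N\lesssim\mathfrak S_N$. The maps \eqref{eq:pair} are smooth functions of $(x,\varphi(x),\nabla\varphi(x))$, which stays in a fixed compact set. Hence $\|T_{\hat\varphi}-T_{\varphi_0}\|_\mu+\|\lambda_{\hat\varphi}-\lambda_{\varphi_0}\|_\mu\lesssim\|\hat\varphi-\varphi_0\|_{1,\mu}$. For general masses, apply this to $(\bar\mu,\bar\nu)$ and use $|\hat\lambda-\lambda_0|\le C|\hat r-r|+r|\lambda_{\hat\varphi}-\lambda_0/r|$.

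We will use two consequences of the choice of $L$:
\begin{equation}\label{eq:bal}
N^{-1}L^{d-2}\asymp L^{-2\alpha},\qquad N^{-1/2}L^{d/2-s}\asymp L^{-2\alpha}.
\end{equation}

\begin{lemma}\label{lem:fin}
Let $G$ be a finite-dimensional space of bounded Borel functions. There is $Z_G\ge0$ with $\E Z_G^2\lesssim(\dim G)/N$ such that, almost surely, $|\ell(g)|\le Z_G\|g\|_\mu$ for all $g\in G$.
\end{lemma}

\begin{proof}
Almost surely, $\ell$ vanishes on $\{g\in G:\|g\|_\mu=0\}$. Take an $L^2(\mu)$-orthonormal basis $(g_k)$ of a complement, set $Z_G^2:=\sum_k\ell(g_k)^2$, and use \eqref{eq:var}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

Rychkov's theorem \cite{Ry} provides a single linear extension operator $\mathcal E$ from the Lipschitz domain $U$ to $\R^d$ that is bounded on all Besov spaces. In particular, it is bounded on $H^1=B^1_{2,2}$ and on $B^s_{\infty,\infty}\supset C^s$. Set $Av:=P_L\mathcal E(v|_U)$.

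For $v\in4\mathcal K$, we have $\sup_\Omega|v-Av|\lesssim L^{-s}\|\mathcal E(v|_U)\|_{B^s_{\infty,\infty}}\lesssim L^{-s}$. Moreover, $v-Av$ lies in a fixed space of dimension $O(L^d)$. By Lemma~\ref{lem:fin} and \eqref{eq:bal}, $|\ell(v-Av)|\le Z'$ with $\E Z'\lesssim L^{-2\alpha}$.

Fourier inversion and the Cauchy-Schwarz inequality give, for all $x$ and all $v\in V_L$,
\[
|Av(x)|^2\lesssim\Sigma_L\|v\|_{H^1(U)}^2,\qquad\Sigma_L:=\int_{|\xi|\le L}\frac{d\xi}{1+|\xi|^2}.
\]
Let $(f_k)$ be an $H^1(U)$-orthonormal basis of $V_L$. The last bound says that $\sum_k(Af_k(x))^2\lesssim\Sigma_L$ for every $x$. By \eqref{eq:var}, the variable $Z^2:=\sum_k\ell(Af_k)^2$ satisfies $\E Z^2\lesssim\Sigma_L/N\lesssim\mathfrak R_N$. We have shown that
\begin{equation}\label{eq:leb}
|\ell(v)|\le Z\|v\|_{H^1(U)}+Z'\qquad\text{for all }v\in4\mathcal K.
\end{equation}
Assumption~\ref{a:low} gives $\|v\|_{H^1(U)}\le\beta^{-1/2}\|v\|_{1,\mu}$, which proves \eqref{eq:goal}. \qed

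\subsection{Proof of Theorem~\ref{thm:free} for $d\ne2s$}

Let $\mathcal Q_j$, $j\ge0$, be nested Borel partitions of $\I$ into dyadic cubes of side $2^{-j}$. Let $\Pi_j$ be the $L^2(dx)$-projection onto functions that are polynomials of degree less than $s$ on each cube of $\mathcal Q_j$. Put $\Delta_j:=\Pi_{j+1}-\Pi_j$. Taylor's formula gives $\sup_\I|v-\Pi_jv|\lesssim2^{-js}$ for $v\in4\mathcal K$. For $0\le j_0\le J$, write
\begin{equation}\label{eq:dec}
v=\Pi_{j_0}v+\sum_{j=j_0}^{J-1}\Delta_jv+(v-\Pi_Jv).
\end{equation}
The terms lie in fixed spaces of dimensions $O(2^{j_0d})$, $O(2^{jd})$ and $O(L^d)$. For the last term, this is because $v\in V_L$. Also, $\|\Pi_{j_0}v\|_\mu\le\|v\|_\mu+C2^{-j_0s}$. Lemma~\ref{lem:fin} gives \eqref{eq:goal} with
\[
\E Z^2\lesssim N^{-1}2^{j_0d},\qquad\E Z'\lesssim N^{-1/2}\sum_{j=j_0}^J2^{j(d/2-s)}.
\]
If $d<2s$, take $j_0=\lceil(\log_2N)/(2s+d)\rceil\le J$. Both quantities are then $O(N^{-2s/(2s+d)})$. If $d>2s$, take $j_0=0$. Both are then $O(L^{-2\alpha})$ by \eqref{eq:bal}. \qed

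\subsection{Proof of Theorem~\ref{thm:free} for $d=2s$}\label{app:crit}

Here $d\ge4$ and $\mathfrak S_N=N^{-1/2}\asymp L^{-2\alpha}$. Fix $Q\in\mathcal Q_j$ with $\mu(Q)>0$. Call a subcube $Q'\in\mathcal Q_{j+l}$ of $Q$ \emph{heavy} if $\mu(Q')\ge\frac142^{-ld}\mu(Q)$. Let $e_{Q,l}$ be the fraction of these $2^{ld}$ subcubes that are not heavy.

\begin{lemma}[Local bound]\label{lem:loc}
For $v\in4\mathcal K$ and every integer $K\ge0$,
\[
\sup_Q|\Delta_jv|\lesssim2^{-js}\delta_{Q,K}+2^{-j+Kd/2}\,\frac{\|\mathbf 1_Q\nabla v\|_\mu}{\sqrt{\mu(Q)}},
\qquad\delta_{Q,K}:=2^{-K}+\sum_{l=1}^K2^{-l}e_{Q,l}.
\]
\end{lemma}

\begin{proof}
Let $z\mapsto a+2^{-j}z$ map $\I$ onto $\overline Q$. Put $f(z):=2^{js}v(a+2^{-j}z)$, and let $\sigma$ be the pullback of $\mu|_Q/\mu(Q)$. With $\delta:=\delta_{Q,K}$ and $\eta:=2^{1+Kd/2}\|\nabla f\|_\sigma$, we must show that $\sup|\Delta_0f|\lesssim\delta+\eta$.

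Let $G:=\int_\I|\nabla f|\,dz$. By Taylor's formula, $f=P+R$, where $P$ is a polynomial of degree less than $s$ and $\|R\|_{C^s}\le C$. The operator $\Delta_0$ annihilates $P$ and constants, and it is bounded from $L^1$ to the sup norm. Together with the $L^1$ Poincar\'e inequality, this gives $\sup|\Delta_0f|\lesssim\min\{1,G\}$. Since $s\ge2$ and all norms on polynomials of bounded degree are equivalent, we also have $\operatorname{Lip}(\nabla f)\lesssim1+G$.

By Markov's inequality, each heavy cube of generation $K$ contains a point where $|\nabla f|\le\eta$. Let $\mathcal Z$ consist of one such point from each. A heavy cube of generation $l\le K$ contains a heavy cube of generation $K$, so it meets $\mathcal Z$.

For $z\in\I$, let $l(z)\le K$ be the largest generation in which the cube containing $z$ is heavy. This is well defined because generation zero is heavy. Then $\operatorname{dist}(z,\mathcal Z)\le\sqrt d\,2^{-l(z)}$, and $|\{z:l(z)=l-1\}|\le e_{Q,l}$ for $1\le l\le K$. Therefore $\int_\I\operatorname{dist}(z,\mathcal Z)\,dz\le2\sqrt d\,\delta$, and
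\[
G\le\eta+C\delta(1+G).
\]
It follows that $\min\{1,G\}\le2G/(1+G)\le2\eta+2C\delta$.
\end{proof}

\begin{lemma}[Packing bound]\label{lem:pack}
For every $l\ge1$, $\ \sum_{j\ge0}\sum_{Q\in\mathcal Q_j,\,\mu(Q)>0}e_{Q,l}\sqrt{\mu(Q)|Q|}\le8l$.
\end{lemma}

\begin{proof}
The numbers $t_{Q'}:=2^{ld}\mu(Q')/\mu(Q)$ have average one over the subcubes $Q'\in\mathcal Q_{j+l}$ of $Q$. Hence
\[
\sqrt{\mu(Q)|Q|}-\sum_{Q'}\sqrt{\mu(Q')|Q'|}
=\tfrac12\sqrt{\mu(Q)|Q|}\;2^{-ld}\sum_{Q'}\big(1-\sqrt{t_{Q'}}\big)^2
\ge\tfrac18e_{Q,l}\sqrt{\mu(Q)|Q|}.
\]
Put $a_j:=\sum_{Q\in\mathcal Q_j}\sqrt{\mu(Q)|Q|}\in[0,1]$. The sum in the lemma is at most $8\sum_j(a_j-a_{j+l})\le8l$.
\end{proof}

We now use \eqref{eq:dec} with $j_0=0$. Its first and last terms are bounded as before. For $Q\in\mathcal Q_j$, apply Lemma~\ref{lem:fin} to the space of functions $\mathbf 1_Q\Delta_jv$, whose dimension is bounded. This gives $Z_Q$ with $\E Z_Q^2\lesssim1/N$ and
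\[
|\ell(\mathbf 1_Q\Delta_jv)|\le Z_Q\sqrt{\mu(Q)}\,\sup_Q|\Delta_jv|.
\]
Cubes with $\mu(Q)=0$ contribute nothing and are omitted. Apply Lemma~\ref{lem:loc} with $K_j:=\lfloor(J-j)/d\rfloor$, and note that $2^{-js}=|Q|^{1/2}$. The Cauchy-Schwarz inequality over $Q$ gives $\sum_{j<J}|\ell(\Delta_jv)|\lesssim Z\|\nabla v\|_\mu+Z'$, where
\[
Z:=\sum_{j<J}2^{-j+(J-j)/2}\Big(\sum_{Q\in\mathcal Q_j}Z_Q^2\Big)^{1/2},\qquad
Z':=\sum_{j<J}\sum_{Q\in\mathcal Q_j}Z_Q\,\delta_{Q,K_j}\sqrt{\mu(Q)|Q|}.
\]
The numbers $\delta_{Q,K_j}$ are deterministic, so Lemma~\ref{lem:pack} yields
\[
\E Z'\lesssim N^{-1/2}\Big(\sum_{j<J}2^{-K_j}+\sum_{l\ge1}l2^{-l}\Big)\lesssim N^{-1/2}.
\]
By Minkowski's inequality and $d\ge4$,
\[
(\E Z^2)^{1/2}\lesssim N^{-1/2}L^{d/2-1}\sum_{j<J}2^{-(J-j)(d-3)/2}\lesssim N^{-1/2}L^{d/2-1}.
\]
Thus $\E Z^2\lesssim L^{-2\alpha}$ by \eqref{eq:bal}, which proves \eqref{eq:goal}. \qed

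\section{Proof of Theorem~\ref{thm:low}}

The upper bounds are Theorems~\ref{thm:reg} and~\ref{thm:free}. For the lower bounds, we give one reduction and apply it to two families of hypotheses.

\subsection{Setting up the hypotheses}

\paragraph{Base potential.} The function $x\mapsto c(x,T_\varphi(x'))-\varphi(x)$ has zero gradient at $x'$. Taylor's formula along the segment from $x'$ to $x$ therefore gives
\begin{equation}\label{eq:open}
|D_\varphi(x,x')-D_{\tilde\varphi}(x,x')|\le C\|\varphi-\tilde\varphi\|_{C^2}|x-x'|^2
\end{equation}
for twice continuously differentiable potentials with gradients bounded by $B$.

Let $\varphi_*\in\Phi(B_*,\kappa_*)$ be smooth, with pair $(T_*,\lambda_*)$. Since $\nabla^2_{xy}c$ is invertible, $\nabla_yc$ does not vanish on any open set. After adding a small linear function to $\varphi_*$, we may thus assume that $\nabla_yc(x_*,T_*(x_*))\ne0$ at an interior point $x_*$ of $\Omega$. By \eqref{eq:open}, this keeps a strict margin in both constraints. For $\Gamma(x,p):=\frac12c(x,\mathsf y(x,p))$, it follows that
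\[
b_*:=\nabla_p\Gamma(x_*,\nabla\varphi_*(x_*))\ne0 .
\]
We write the perturbations in orthonormal coordinates whose first axis points along $b_*$.

At interior points, \eqref{eq:curv} gives $\nabla_{xx}^2c(x,T_*(x))-\nabla^2\varphi_*(x)\succeq2\kappa I$. Differentiating $\nabla_xc(x,T_*(x))=\nabla\varphi_*(x)$ shows that $\nabla T_*$ is invertible. Being injective, $T_*$ is a diffeomorphism from the interior of $\Omega$ onto an open set.

\paragraph{Perturbations.} We fix a small open ball $O$ centered at $x_*$, with closure in the interior of $\Omega$ and $|O|\le|\Omega|/2$. We then fix a small $\eps>0$, and finally take $N$ large. Constants may depend on $O$ unless stated otherwise, but never on $\eps$ or $N$.

Given finitely many functions $(u_i)_{i\in\mathcal I}$ of class $C^{s+2}$ with compact support in $O$, set $u_\theta:=\sum_i\theta_iu_i$ for $\theta\in[0,1]^{\mathcal I}$. Both families will satisfy
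\begin{equation}\label{eq:small}
\|u_\theta\|_{C^s}\le C(d,s)\,\eps .
\end{equation}
By \eqref{eq:open}, $\varphi_*+u_\theta\in\Phi(B,\kappa)$. Denote its pair by $(T_\theta,\lambda_\theta)$.

The map $\mathsf F(x,p):=T_*^{-1}(\mathsf y(x,\nabla\varphi_*(x)+p))$ is smooth near $\overline O\times\{0\}$, and $\mathsf F(x,0)=x$. Let $F_\theta(x):=\mathsf F(x,\nabla u_\theta(x))$ on $O$ and $F_\theta(x):=x$ elsewhere. Since $\nabla F_\theta=I+O(\eps)$, this is a diffeomorphism of $\R^d$ that preserves $O$. Moreover,
\begin{equation}\label{eq:F}
T_\theta=T_*\circ F_\theta,\qquad|F_\theta(x)-x|\asymp|\nabla u_\theta(x)| .
\end{equation}

\paragraph{Measures.} Given a probability measure $\sigma$ on $\Omega$, we vary only the measure with the smaller sample. Define probability measures $\mu_\theta,\nu_\theta$ by
\[
\begin{array}{llll}
\text{(a) if }m\le n:&\pi_\theta:=(F_\theta)_\#(\lambda_\theta^2\sigma),&\mu_\theta:=\sigma,&\nu_\theta\propto(T_*)_\#\pi_\theta,\\[2pt]
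\text{(b) if }n<m:&\pi_\theta:=\lambda_\theta^{-2}\,(F_\theta^{-1})_\#(\lambda_*^2\sigma),&\mu_\theta\propto\pi_\theta,&\nu_\theta\propto(T_*)_\#(\lambda_*^2\sigma).
\end{array}
\]
In both cases, $\nu_\theta\propto(T_\theta)_\#(\lambda_\theta^2\mu_\theta)$. The class $\Phi(B,\kappa)$ is invariant under addition of constants. Hence $(\mu_\theta,\nu_\theta)\in\mathcal A$, and its pair is $(T_\theta,k_\theta\lambda_\theta)$ for a constant $k_\theta\asymp1$.

Write $d_H^2(\pi,\pi'):=\int(\sqrt{d\pi}-\sqrt{d\pi'})^2$.

\begin{lemma}[Reduction to a hypercube]\label{lem:ass}
Assume \eqref{eq:small} and the following conditions for $\theta,\theta'\in\{0,1\}^{\mathcal I}$.
\begin{enumerate}
\item[(H)] If $\theta$ and $\theta'$ differ in one coordinate, then $d_H(\pi_\theta,\pi_{\theta'})\lesssim\eps N^{-1/2}$.
\item[(S)] There are numbers $\delta_i\ge0$ and a measure $\sigma_0$ with $\sigma_0\le C\mu_\theta$ and $\sigma_0(O)\le\sigma_0(\Omega\setminus O)$, such that $w:=u_\theta-u_{\theta'}$ satisfies
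\[
\|\partial_1w\|_{\sigma_0}^2=\sum_i\delta_i|\theta_i-\theta_i'|,\quad
\|\nabla w\|_{\sigma_0}\le C(d,s)\|\partial_1w\|_{\sigma_0},\quad
\|w\|_{\sigma_0}\le\diam(O)\|\partial_1w\|_{\sigma_0}.
\]
\end{enumerate}
Then both minimax risks over $\{(\mu_\theta,\nu_\theta)\}$ are $\gtrsim\sum_i\delta_i$.
\end{lemma}

\begin{proof}
We have $|T_\theta-T_{\theta'}|\gtrsim|\nabla w|$ pointwise. For the growth maps, \eqref{eq:pair} gives
\[
\log(k_\theta\lambda_\theta)-\log(k_{\theta'}\lambda_{\theta'})=t+g,\qquad g:=b\cdot\nabla w-w .
\]
Here $t$ is a constant, and $b(x)$ is the average of $\nabla_p\Gamma(x,\cdot)$ over the segment between the gradients of the two potentials. On $O$, we have $|b-b_*|\le C(\diam(O)+\eps)$ with $C$ independent of $O$. For small $O$ and $\eps$, condition (S) gives $\|g\|_{\sigma_0}\ge\frac12|b_*|\,\|\partial_1w\|_{\sigma_0}$. Since $g$ vanishes outside $O$,
\[
\|g\|_{\sigma_0}\le\|t+g\|_{\sigma_0}+|t|\,\sigma_0(\Omega\setminus O)^{1/2}\le2\|t+g\|_{\sigma_0}.
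\]
The growth maps are bounded below. Thus, for either map, the squared $L^2(\sigma_0)$ distance between the hypotheses $\theta$ and $\theta'$ is $\gtrsim\sum_i\delta_i|\theta_i-\theta_i'|$.

We conclude by Assouad's argument \cite[Section~2.7]{Ts}. The measures $\pi_\theta$ have masses of order one, so (H) also holds after normalization. Only a sample of size $N$ depends on $\theta$. Hence the laws of the data under neighboring hypotheses are within total variation $C\eps\le1/2$. Given an estimator, let $\hat\theta$ index a nearest hypothesis in $L^2(\sigma_0)$. The error of the estimator is at least half the distance between the hypotheses $\hat\theta$ and $\theta$. Under the uniform prior, $\mathbb P(\hat\theta_i\ne\theta_i)\ge1/4$ for each $i$. Summing over $i$ and using $\sigma_0\le C\mu_\theta$ proves the lemma.
\end{proof}

\subsection{The lower bound $\mathfrak R_N$}\label{app:multi}

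Let $\sigma$ be uniform on $\Omega$, and let $\sigma_0$ be Lebesgue measure on $\Omega$. Take a compactly supported orthonormal Daubechies wavelet $\Psi\in C^{s+2}(\R)$. Its primitive $\tilde\Psi(t):=\int_{-\infty}^t\Psi$ also has compact support. Define
\[
g(x):=\tilde\Psi(x_1)\prod_{l=2}^d\Psi(x_l),\qquad g_{jk}(x):=2^{j(d/2-1)}g(2^jx-k),\qquad u_{jk}:=\eps N^{-1/2}2^{-j}g_{jk}.
\]
For $d\ge3$, we use the single level $j=J':=J$. For $d\le2$, we use all levels $0\le j\le J'$, where $2^{J'}\asymp N^{1/(2s-2+d)}$. At each level, we keep those $k\in\mathbb Z^d$ for which the support of $g_{jk}$ lies in $O$. Their number has order $2^{jd}$ once $j$ exceeds a constant.

The supports within one level have bounded overlap. Hence $\|u_\theta\|_{C^t}\le C(d,s)\eps N^{-1/2}2^{J'(t-2+d/2)}$ for $t\in\{s,s+1\}$. This proves \eqref{eq:small}, and also
\begin{equation}\label{eq:c3}
\|u_\theta\|_{C^3}\lesssim2^j\qquad\text{for every level $j$ in use.}
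\end{equation}
The density of $\mu_\theta$ is $|\Omega|^{-1}(1+O(\eps))$. Thus $\sigma_0\le C\mu_\theta$, and the hypotheses lie in $\mathcal A_\beta$ when $\beta<1/|\Omega|$ and $\eps$ is small.

\paragraph{Separation.} The functions $\partial_1g_{jk}$ are orthonormal. This gives the first part of (S) with $\delta_{jk}=\eps^2N^{-1}4^{-j}$. The third part is the one-dimensional Poincar\'e inequality.

For the second part, each $\partial_lg$ is Lipschitz, has compact support and has integral zero. For $j'\ge j$, this implies $|\langle\partial_lg_{jk},\partial_lg_{j'k'}\rangle|\lesssim2^{-(j'-j)(d/2+1)}$. The $(j,j')$ block of the Gram matrix has $O(2^{(j'-j)d})$ nonzero entries per row and $O(1)$ per column. Its operator norm is therefore $O(2^{-(j'-j)})$. Summing over the block diagonals bounds the whole Gram matrix by $C(d,s)$, as required.

\paragraph{Hellinger distances.} Let the coordinate $t=\theta_{jk}$ vary over $[0,1]$, and put $E:=|u_{jk}|+|\nabla u_{jk}|+|\nabla^2u_{jk}|$. Then
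\[
\|E\|_{L^2}+2^j\|\nabla u_{jk}\|_{L^2}\lesssim\eps N^{-1/2}.
\]
Let $q_\theta\asymp1$ be the density of $\pi_\theta$ with respect to $\sigma$. It does not depend on $\theta$ outside $O$.

In case (b), $q_\theta=\lambda_\theta^{-2}(\lambda_*^2\circ F_\theta)\det\nabla F_\theta$ is a smooth function of $(x,u_\theta,\nabla u_\theta,\nabla^2u_\theta)$. Hence $|\partial_tq_\theta|\lesssim E$. In case (a), $q_\theta\circ F_\theta=\rho_\theta:=\lambda_\theta^2/\det\nabla F_\theta$ is a function of the same kind. By the chain rule and \eqref{eq:c3},
\[
|(\partial_tq_\theta)\circ F_\theta|=\big|\partial_t\rho_\theta-\nabla\rho_\theta\cdot(\nabla F_\theta)^{-1}\partial_tF_\theta\big|\lesssim E+2^j|\nabla u_{jk}|.
\]
In both cases, $\|\partial_tq_\theta\|_\sigma\lesssim\eps N^{-1/2}$. Integrating in $t$ proves (H). Lemma~\ref{lem:ass} now bounds both risks below by a constant times
\[
\sum_{j,k}\delta_{jk}\asymp\eps^2N^{-1}\sum_{j\text{ in use}}2^{j(d-2)}\asymp\eps^2\,\mathfrak R_N .
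\]

\subsection{The lower bound $N^{-2s/(2s+d)}$}\label{app:orbit}

Let $h:=N^{-1/(2s+d)}$. Choose disjoint balls $O_i\subset O$ of radius $2h$ and centers $z_i$, for $i=1,\dots,M$, with $M\asymp h^{-d}$. Fix a smooth function $g$ with compact support in $\{|x|<2\}$ such that $g(x)=x_1$ for $|x|\le1$. The functions
\[
u_i(x):=\eps h^sg\big((x-z_i)/h\big)
\]
satisfy \eqref{eq:small}. Let $F_i$ and $\lambda_i$ denote $F_\theta$ and $\lambda_\theta$ when $u_\theta=u_i$. The bijection $F_i$ fixes every point outside $O_i$, so it preserves $O_i$. Consider the orbit $x_{i,k}:=F_i^k(z_i)$, $k\in\mathbb Z$.

\paragraph{Two properties of the orbit.} By \eqref{eq:F}, each step has length at most $C\eps h^\alpha\le h^\alpha$. Hence
\begin{equation}\label{eq:stay}
|x_{i,k}-z_i|\le h\qquad\text{for }|k|\le h^{1-\alpha}.
\end{equation}
Next, let $x\in O_i$ and $x':=F_i(x)$. Then $T_{\varphi_*+u_i}(x)=T_*(x')$, so the cost terms cancel in the following sum:
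\[
u_i(x)-u_i(x')=D_{\varphi_*+u_i}(x',x)+D_{\varphi_*}(x,x')\ge2\kappa|x-x'|^2\gtrsim|\nabla u_i(x)|^2 .
\]
Summing along the orbit gives
\begin{equation}\label{eq:lyap}
\sum_{k\in\mathbb Z}|\nabla u_i(x_{i,k})|^2\lesssim\eps h^s .
\end{equation}

\paragraph{The source measure.} Let $K:=\lceil(\eps h^s)^{-1}\rceil$, and let $(\omega_k)_{k\in\mathbb Z}$ be the probability weights proportional to $(1-|k|/K)_+^2$. Their normalizing constant has order $K$, so
\begin{equation}\label{eq:w}
\omega_k\lesssim K^{-1},\qquad\omega_k\gtrsim K^{-1}\ \text{ for }|k|\le K/2,\qquad\sum_k(\sqrt{\omega_{k+1}}-\sqrt{\omega_k})^2\lesssim K^{-2}.
\end{equation}
Fix $z_0\in\Omega\setminus O$. Writing $[x]$ for the unit mass at $x$, define
\[
\sigma:=\frac12[z_0]+\frac1{2M}\sum_i\sum_k\omega_k[x_{i,k}],\qquad
\sigma_0:=[z_0]+\frac1{MK}\sum_i\sum_{|k|\le h^{1-\alpha}}[x_{i,k}].
\]

\paragraph{Hellinger distances.} Changing $\theta_i$ from zero to one affects $\pi_\theta$ only on the $i$th orbit. In case (a), the weight of $[x_{i,k+1}]$ changes from $\omega_{k+1}\lambda_*^2(x_{i,k+1})/(2M)$ to $\omega_k\lambda_i^2(x_{i,k})/(2M)$. In case (b), the two weights of $[x_{i,k}]$ are these same two numbers divided by $\lambda_i^2(x_{i,k})$. Any coincidence of orbit points can only decrease $d_H$. Therefore
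\[
d_H^2(\pi_\theta,\pi_{\theta'})\lesssim\frac1M\sum_k\big(\sqrt{\omega_{k+1}}\,\lambda_*(x_{i,k+1})-\sqrt{\omega_k}\,\lambda_i(x_{i,k})\big)^2 .
\]
By \eqref{eq:pair} and \eqref{eq:F}, $|\lambda_*(x_{i,k+1})-\lambda_i(x_{i,k})|\lesssim\eps h^s+|\nabla u_i(x_{i,k})|$. Now \eqref{eq:lyap} and \eqref{eq:w} give
\[
d_H^2(\pi_\theta,\pi_{\theta'})\lesssim h^d\big(K^{-2}+\eps^2h^{2s}+K^{-1}\eps h^s\big)\lesssim\eps^2h^{2s+d}=\eps^2/N,
\]
which is (H).

\paragraph{Separation.} We have $h^{1-\alpha}/K\le\eps h^2$. For large $N$, this gives $\sigma_0(O)\le1$ and $h^{1-\alpha}+1\le K/2$. Under $\mu_\theta$, the weight of $[x_{i,k}]$ is comparable to $\omega_k/M$ or $\omega_{k+1}/M$. Hence $\sigma_0\le C\mu_\theta$ by \eqref{eq:w}.

By \eqref{eq:stay}, the atoms of $\sigma_0$ in $O_i$ satisfy $\nabla u_i=(\eps h^\alpha,0,\dots,0)$ and $|u_i|\le h\cdot\eps h^\alpha$. There are at least $h^{1-\alpha}$ of them. Thus (S) holds, and
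\[
\sum_i\delta_i\ge K^{-1}h^{1-\alpha}\eps^2h^{2\alpha}\gtrsim\eps^3h^{2s}=\eps^3N^{-2s/(2s+d)}.
\]
By Lemma~\ref{lem:ass}, both risks over $\mathcal A$ are at least a constant times $N^{-2s/(2s+d)}$. The family of Appendix~\ref{app:multi} also lies in $\mathcal A$, and $\mathfrak R_N\gtrsim N^{-2\alpha/(2\alpha-2+d)}$. This gives the lower bound $\mathfrak S_N$ and completes the proof of Theorem~\ref{thm:low}. \qed

\subsection{Proof of Corollary~\ref{cor:pii}}

The upper bound follows from Theorem~\ref{thm:reg}, or from \cite[Theorem~4]{PII}. For the lower bound, take their base potential $\varphi_*=a\chi(x)x_1$, where $a>0$ is small and $\chi\in C_c^\infty((0,1)^d)$ equals one near $x_*$. Then $T_*(x_*)\ne x_*$, so $b_*\neq0$. Use case (a) of Appendix~\ref{app:multi}, in which the source is uniform.

Each $T_\theta$ is the gradient of a function with Hessian between $\frac12I$ and $\frac32I$, and it is the identity near $\partial\I$. It is therefore a diffeomorphism of $\I$, and the potential is $c$-concave. By \eqref{eq:small}, the maps $T_\theta$, $T_\theta^{-1}$ and $\lambda_\theta$ are uniformly bounded in $C^\alpha$. The target density $k_\theta^2(\lambda_\theta^2/\det\nabla T_\theta)\circ T_\theta^{-1}$ is bounded above and below and is bounded in $C^{\alpha-1}$. It is constant near $\partial\I$, so its even reflection is also bounded in $C^{\alpha-1}$. All hypotheses thus belong to $\mathcal U_\alpha(M,B,R)$. \qed

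\section{Extension to balanced transport}\label{app:bal}

\begin{corollary}
Replace Assumption~\ref{a:pot} by $\nu=(T_{\varphi_0})_\#\mu$ with $\varphi_0\in\Phi(B,\kappa)$. Under the hypotheses of Theorem~\ref{thm:low}, the minimax risk for $T_{\varphi_0}$ has order $\mathfrak R_N$ under Assumption~\ref{a:low}. Over all probability measures $\mu$ on $\Omega$, it has order $N^{-2\alpha/(2\alpha-2+d)}\vee N^{-1/2}$.
\end{corollary}

\begin{proof}
Normalize $\varphi_0(0)=0$, and let $\hat\varphi$ maximize $\frac1n\sum_i\varphi(X_i)+\frac1m\sum_j\varphi^\star(Y_j)$ over $\mathcal K$. Now $\mu'=\mu$, and $\ell(u):=\int u\,d(\mu_n-\mu_m')$ satisfies \eqref{eq:var}. The objective at $\varphi_0+u$ exceeds its value at $\varphi_0$ by $\ell(u)-\int\rho_u\,d\mu_m'$. The proof of Proposition~\ref{prop:red} therefore gives $\|\nabla v\|_\mu^2\le C|\ell(v)|+W$.

Under Assumption~\ref{a:low}, apply \eqref{eq:leb} to $v$ minus its Lebesgue mean on $U$, which lies in $4\mathcal K$. Since $\ell$ vanishes on constants, the Poincar\'e inequality on the connected set $U$ gives $|\ell(v)|\lesssim Z\|\nabla v\|_\mu+Z'$. This proves the bound $\mathfrak R_N$.

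For arbitrary $\mu$, use \eqref{eq:dec} with $j_0=0$ and the bound $\|\Pi_0v\|_\mu\le C$. If $d\neq2s$, then
\[
\E\sup_{v\in2\mathcal K}|\ell(v)|\lesssim N^{-1/2}\sum_{j=0}^J2^{j(d/2-s)}\lesssim N^{-1/2}\vee L^{-2\alpha}.
\]
If $d=2s$, Appendix~\ref{app:crit} applies, because its bound for the middle terms involves only $\|\nabla v\|_\mu$.

For the lower bounds, replace every growth factor in the definitions of $\pi_\theta$, $\mu_\theta$ and $\nu_\theta$ by one. Appendix~\ref{app:multi} then gives $\mathfrak R_N$ as before. In Appendix~\ref{app:orbit}, take a fixed $h$, a single ball and $K:=\lceil\sqrt N/\eps\rceil$. By \eqref{eq:w}, $d_H^2\lesssim K^{-2}\le\eps^2/N$, and (S) holds with $\delta_1\gtrsim\eps^2/K$. This gives $N^{-1/2}$.
\end{proof}

For $d<2\alpha+2$ and arbitrary source measures, the unbalanced map can thus be estimated polynomially faster than the balanced one.

\end{document}
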